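\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\bbf{\mathbb{F}}
\def\bbh{\mathbb{H}}
\def\mcf{\mathcal{F}}
\def\mct{\mathcal{T}}
\def\mcm{\mathcal{M}}
\def\mcy{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\QG{Q_{\rm GL}}
\def\QO{Q_{\rm O}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Odd orthogonal multiple flag varieties]{Odd orthogonal multiple flag varieties of finite type : a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


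\begin{abstract}
Let $\bbf$ be an infinite field with ${\rm char}\,\bbf\ne 2$. Matsuki determined the products of flag varieties on which the split group ${\rm O}_{2n+1}(\bbf)$ has finitely many orbits. We give a short proof of his theorem, over all such fields, which uses no normal forms. A dimension inequality forces every conormal vector to an orbit to be nilpotent, and this rules out continuous families of orbits.
\end{abstract}

\maketitle

\section{Introduction}

Products of flag varieties with finitely many orbits were determined by Magyar, Weyman and Zelevinsky for the general linear groups (\cite{MWZ1}) and the symplectic groups (\cite{MWZ2}). Matsuki settled the split orthogonal groups in \cite{M2} (odd degree) and \cite{M3} (even degree) by computing representatives and their stabilizers. Here we reprove the classification in \cite{M2} without these computations.

Fix an infinite field $\bbf$ with ${\rm char}\,\bbf\ne 2$ and an algebraic closure $\Omega$ of $\bbf$. Give $\bbf^{2n+1}$ the symmetric bilinear form with $(e_i,e_j)=\delta_{i,2n+2-j}$ on the standard basis, and let $G={\rm O}_{2n+1}(\bbf)$ be its isometry group. If ${\bf a}=(\alpha_1,\ldots,\alpha_p)$ consists of positive integers with sum at most $n$, then $M_{\bf a}$ denotes the variety of flags of isotropic subspaces
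$$V_1\subset\cdots\subset V_p,\qquad \dim V_j=\alpha_1+\cdots+\alpha_j.$$
A product $\mcm=M_{{\bf a}_1}\times\cdots\times M_{{\bf a}_k}$ is {\it of finite type} if its $\bbf$-points form finitely many $G$-orbits. The Bruhat decomposition shows that this holds when $k\le 2$. For $k=3$ we write $\mct=\mct_{{\bf a},{\bf b},{\bf c}}=M_{\bf a}\times M_{\bf b}\times M_{\bf c}$, where
$${\bf a}=(\alpha_1,\ldots,\alpha_p),\quad {\bf b}=(\beta_1,\ldots,\beta_q),\quad {\bf c}=(\gamma_1,\ldots,\gamma_r),\qquad p\le q\le r.$$
The classification consists of the next two statements, and we prove both.

\begin{proposition}[{\cite[Propositions 1.2--1.4]{M2}}] \label{prop1.1}
If $\mcm$ is of finite type, then $k\le 3$. If $\mct$ is of finite type, then $p=q=1$ and
$${\rm (C)}\qquad \max(\alpha_1,\beta_1,\gamma_1)<n\Longrightarrow |\bbf^\times/(\bbf^\times)^2|<\infty.$$
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.6]{M2}}] \label{th1.2}
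Let $p=q=1$ and assume {\rm (C)}. Order the factors so that $\alpha_1\le\beta_1$, and so that $\beta_1\le\gamma_1$ if $r=1$. Then $\mct$ is of finite type exactly in the following cases.

{\rm (I)} $\alpha_1=\beta_1=n$.

{\rm (II)} $\alpha_1=1$.

{\rm (III)} $r=1$ and $\gamma_1=n$.

{\rm (IV)} $r=2$ and $\beta_1=n$.
\end{theorem}

\begin{remark}
(i) The hard part is finiteness. In \cite{M2}, case (I) is taken from the earlier paper \cite{M1}. Case (III) comes from a normal form with sixteen invariants, and (II) and (IV) come from two separate studies of its stabilizers. We treat the four cases together and use no result of \cite{M1}, \cite{M2} or \cite{M3}. On the other hand, we do not obtain the explicit representatives found there.

(ii) Over $\mathbb{C}$, the cases (I) and (II) correspond to spherical double flag varieties in the lists of Littelmann \cite{L} and Stembridge \cite{S}. These lists are not used either.

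(iii) Several of our tools are adapted from earlier work. Viewing isotropic flags as self-dual quiver representations, and passing to summands, is the method of \cite{MWZ2}. Lemmas \ref{root} and \ref{split} are variants of Proposition 2.1 and Theorem 1.3 of that paper, and belong to the general theory in \cite{QSS}. The obstructions of small rank in Section 2 are essentially those of \cite{M2}. Lemma \ref{scale} is a form of the rigidity count in the additive Deligne--Simpson problem (\cite{CB2}, \cite{K}). Section 3.3 rests on the principle that nilpotent cones are isotropic, due to Laumon and Faltings for bundles (see Ginzburg's proof \cite{G}) and to Lusztig \cite{Lu} for quivers. The argument in the appendix is Ringel's (\cite{R}, see also \cite{CB1}). All the versions that we need are proved below.
\end{remark}

In Section 2, we prove Proposition \ref{prop1.1} and exclude the triples outside (I)--(IV).

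In Section 3, we show that $\dim\mct\le\dim G$ in the cases (I)--(IV), together with a similar inequality for general linear groups. From these inequalities we deduce that there are finitely many orbits over $\Omega$.

In Section 4, we descend from $\Omega$ to $\bbf$. The condition (C) is used only there.

\section{Exclusion by counting dimensions}

\subsection{Systems of flags}

Let $K$ be any field with ${\rm char}\,K\ne 2$. A {\it flag of length $\ell$} in a finite-dimensional $K$-space $X$ is a chain
$$0=V_0\subset V_1\subset\cdots\subset V_\ell=X,$$
with repetitions allowed. Its {\it parts} are the numbers $\dim V_j/V_{j-1}$. A {\it system} is a space with $k$ flags of prescribed lengths, and a morphism of systems is a linear map sending each $V_j$ into the corresponding subspace. A subspace or a quotient of a system carries induced flags, whose parts are at most the original ones.

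Systems are the representations of a star-shaped quiver in which all arrows are injective. So the Krull--Schmidt theorem holds for them, as does Fitting's lemma: an endomorphism of an indecomposable system is nilpotent or invertible. In particular, direct summands can be cancelled, and a system has only finitely many direct summands up to isomorphism.

A {\it form} on a system with flags of odd lengths is a nondegenerate symmetric bilinear form such that $V_j^\perp=V_{\ell-j}$ in each flag. A system with a form is called {\it orthogonal}. Then $\End X$ is stable under the adjoint $h\mapsto h^*$, and the middle part of each flag has the same parity as $\dim X$. We regard the points of $\mcm$ as orthogonal systems by completing each isotropic flag to
$$0\subset V_1\subset\cdots\subset V_p\subset V_p^\perp\subset\cdots\subset V_1^\perp\subset\bbf^{2n+1}.$$
Two points lie in the same $G$-orbit precisely when they are {\it isometric}. The words {\it isomorphic} and {\it indecomposable} always refer to the system without its form.

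For a system $Y$, let $\bbh(Y)$ be the orthogonal system on $Y\oplus Y^*$ with the subspaces $V_j\oplus {\rm Ann}(V_{\ell-j})$ and the form $(y+f,y'+f')=f(y')+f'(y)$.

Let $B$ and $B'$ be two forms on a system $X$, and define $h\in{\rm GL}(X)$ by
\begin{equation} \label{eqh}
B'(u,v)=B(hu,v).
\end{equation}
Then $h$ is self-adjoint for $B$. It lies in $\End X$ because $B(hV_j,V_{\ell-j})=0$.

\begin{lemma} \label{root}
If all eigenvalues of $h$ in an algebraic closure of $K$ belong to $(K^\times)^2$, then $(X,B)$ and $(X,B')$ are isometric.
\end{lemma}

\begin{proof}
The algebra $K[h]$ is a product of algebras $K[t]/(t-c^2)^\nu$ with $c\in K^\times$, and $t$ is a square in each of them by Hensel's lemma. Hence $h=a^2$ with $a\in K[h]\subset\End X$, and $B'(u,v)=B(au,av)$.
\end{proof}

\subsection{Reduction to small rank}

Call $\mcm$ {\it large} if its $\bbf$-points fall into infinitely many isomorphism classes. A large $\mcm$ is not of finite type.

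Let ${\bf a}'=(\alpha'_1,\ldots,\alpha'_p)$ define a flag variety of ${\rm O}_{2n'+1}(\bbf)$. Write ${\bf a}'\preceq{\bf a}$ if
$$\alpha'_j\le\alpha_j\ \mbox{ for all }j\quad\mbox{and}\quad \sum_j(\alpha_j-\alpha'_j)\le n-n'.$$
Such an ${\bf a}'$ exists whenever $p\le n'\le n$. Indeed, we can decrease the entries of $(\alpha_1,\ldots,\alpha_p,n-\sum\alpha_j)$, keeping the first $p$ positive and the last nonnegative, until their sum is $n'$.

\begin{lemma} \label{large}
{\rm (i)} If $\dim\mcm>\dim G$, then $\mcm$ is large.

{\rm (ii)} The variety $\mct_{(2),(2),(2)}$ for ${\rm O}_7(\bbf)$ is large.

{\rm (iii)} If $M_{{\bf a}'_1}\times\cdots\times M_{{\bf a}'_k}$ is large for ${\rm O}_{2n'+1}(\bbf)$ and ${\bf a}'_i\preceq{\bf a}_i$ for all $i$, then $\mcm$ is large.
\end{lemma}

\begin{proof}
(i) The product of the big cells is an affine space over $\bbf$, so the $\bbf$-points are Zariski dense in $\mcm(\Omega)$. They therefore meet infinitely many orbits of ${\rm O}_{2n+1}(\Omega)$. By Lemma \ref{root} for $K=\Omega$, points in different orbits are not isomorphic.

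(ii) The triples of full flags in $\bbf^3$ form a variety of dimension $9>\dim{\rm PGL}_3$. By the same density argument, they give infinitely many non-isomorphic systems $Y$. Let $X_0$ be the line $\bbf$ with the form $xy$ and three flags with parts $(0,1,0)$. The orthogonal sums $\bbh(Y)\perp X_0$ are points of $\mct_{(2),(2),(2)}$. They fall into infinitely many classes by the Krull--Schmidt theorem.

(iii) In a hyperbolic space of dimension $2(n-n')$, fix isotropic flags whose dimensions increase by the entries of ${\bf a}_i-{\bf a}'_i$. Adding this orthogonal system to points of the smaller variety gives points of $\mcm$. Non-isomorphic points remain non-isomorphic by cancellation.
\end{proof}

We apply this lemma with the formulas $\dim G=n(2n+1)$ and
$$\dim M_{\bf a}=n^2-\sum_j\frac{\alpha_j(\alpha_j-1)}{2}-\Bigl(n-\sum_j\alpha_j\Bigr)^2.$$
Note also that forgetting a factor, or a member of a flag, is a $G$-equivariant surjection. So it preserves finite type.

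\subsection{Proof of Proposition \ref{prop1.1}}

To exclude $k\ge 4$, it is enough to treat four flags with one isotropic subspace each. Take $n'=1$. The smaller variety has dimension $4>\dim{\rm O}_3$, so Lemma \ref{large} applies.

To exclude $q\ge 2$, it is enough to treat $(p,q,r)=(1,2,2)$. Take $n'=2$. The smaller variety has dimension $3+4+4>\dim{\rm O}_5$.

For (C) we use the family in \cite[Section 2]{M2}. We may take $r=1$. Let $\alpha_1,\beta_1,\gamma_1<n$ and $\lambda\in\bbf^\times$. The isotropic vectors
$$e_{n-1},\qquad e_{n+3},\qquad e_{n-1}+e_n+\lambda e_{n+2}-\lambda e_{n+3}$$
have Gram determinant $-2\lambda$. Adjoin to them the first $\alpha_1-1$, $\beta_1-1$ and $\gamma_1-1$ of the vectors $e_1,\ldots,e_{n-2}$, respectively. The three spans form a point of $\mct$. Their sum, modulo its radical, has discriminant $-2\lambda$. Hence the orbit of this point determines the square class of $\lambda$. \hfill$\square$

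\subsection{Necessity in Theorem \ref{th1.2}}

Suppose that none of (I)--(IV) holds. Then $2\le\alpha_1\le n-1$, and we can take $n'=3$. We have $(2)\preceq(\alpha)$ for $2\le\alpha\le n-1$, and $(3)\preceq(n)$. For ${\rm O}_7$, which has dimension $21$, the varieties $M_{(2)}$ and $M_{(3)}$ have dimensions $7$ and $6$. Flag varieties with two or three isotropic subspaces have dimension $8$ or $9$, respectively.

If $r\ge 3$, we may take $r=3$, and the smaller variety has dimension at least $7+6+9>21$. If $r=2$, then $\beta_1<n$, and the dimension is $7+7+8>21$. If $r=1$, then $\gamma_1<n$, and we reach $\mct_{(2),(2),(2)}$. In each case $\mct$ is large by Lemma \ref{large}. \hfill$\square$

\section{Orbits over an algebraically closed field}

\subsection{Two inequalities}

From now on a system $X$ has three flags $\mcf_1,\mcf_2,\mcf_3$. Put $N=\dim X$, and let $s_i$ be the sum of the squares of the parts of $\mcf_i$. If $X$ is orthogonal, let $m_i$ be the middle part of $\mcf_i$.

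Let $H$ be ${\rm GL}(X)$ or, for orthogonal $X$, the group ${\rm O}(X)$ of the underlying quadratic space. Let $\fh$ be its Lie algebra and $\fp_i\subset\fh$ the stabilizer of $\mcf_i$. The differential of the $H$-action at the triple $(\mcf_1,\mcf_2,\mcf_3)$ is the diagonal map
$$\rho:\fh\longrightarrow \fh/\fp_1\oplus\fh/\fp_2\oplus\fh/\fp_3.$$
Its kernel is $\fa=\fh\cap\End X$. Define an integer
$$Q_H(X)=\dim\fh-\sum_i\dim\fh/\fp_i.$$
A Levi factor of $\fp_i$ has dimension $\dim\fh-2\dim\fh/\fp_i$. This number is $s_i$ for ${\rm GL}$ and $(s_i-m_i)/2$ for ${\rm O}$. Hence
\begin{align}
2\QG(X)&=s_1+s_2+s_3-N^2, \label{eqGL}\\
4\QO(X)&=2\QG(X)+N-m_1-m_2-m_3. \label{eqO}
\end{align}

\begin{lemma} \label{ineqGL}
Let $X\ne 0$ satisfy one of the following conditions.

{\rm (a)} $\mcf_1$ and $\mcf_2$ have at most two nonzero parts each.

{\rm (b)} $\mcf_1,\mcf_2,\mcf_3$ have at most $2,3,5$ nonzero parts, respectively.

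{\rm (c)} All parts of $\mcf_1$ but one add up to at most $1$.

{\rm (d)} All parts of $\mcf_1$ but one add up to at most $2$, and $\mcf_2$ has at most two nonzero parts.

\noindent Then $\QG$ is positive on $X$ and on all its nonzero subquotients with the induced flags.
\end{lemma}

\begin{proof}
The conditions pass to subquotients, so we need only consider $X$. We always have $s_i\ge N$, and $s_i\ge N^2/\ell$ if $\mcf_i$ has at most $\ell$ nonzero parts. Thus $2\QG\ge N$ in (a), and $2\QG\ge N^2/30$ in (b). In (c) we have $s_1\ge(N-1)^2+1$, so $2\QG\ge 2$. If (d) holds and (c) fails, then $s_1\ge (N-2)^2+2$, so $2\QG\ge N^2/2-3N+6>0$.
\end{proof}

Call an orthogonal system {\it admissible} if $N$ is odd, $\mcf_1$ and $\mcf_2$ have length $3$, and one of the following holds.

(A1) $m_1=m_2=1$.

(A2) $m_1=1$, and $\mcf_3$ has length at most $5$.

(A3) The first part of $\mcf_1$ is at most $1$.

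\noindent The points of $\mct$ satisfy (A1) in case (I) and (A3) in case (II). In the cases (III) and (IV) they satisfy (A2), once the factor $M_{(n)}$ is put first.

\begin{lemma} \label{ineqO}
If $X$ is admissible, then $\QO(X)\ge 0$.
\end{lemma}

\begin{proof}
Put $t_i=s_i-m_i$, so that $4\QO=t_1+t_2+t_3-N(N-1)$. We always have
$$t_i\ge (N-m_i)+m_i^2-m_i\ge N-1.$$
A flag of length $3$ with $m_i=1$ has $t_i=(N-1)^2/2$. This settles (A1).

If we replace the middle part $m_i$ by $m_i-\frac12$, then the parts have sum $N-\frac12$ and their squares have sum $t_i+\frac14$. So in (A2) the Cauchy--Schwarz inequality gives
\begin{align*}
4\QO&\ge\frac{(N-1)^2}{2}+\Bigl(\frac13+\frac15\Bigr)\Bigl(N-\frac12\Bigr)^2-\frac12-N(N-1)\\
&=\frac{(N-8)^2}{30}-2.
\end{align*}
Thus $\QO\ge-\frac12$, and $\QO$ is an integer.

In (A3), either $t_1=N(N-1)$ and we are done, or $t_1=2+(N-2)(N-3)$. In the second case let $(\beta,m,\beta)$ be the parts of $\mcf_2$. Then $N=2\beta+m$ with $m$ odd, and
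\[
4\QO\ge 2\beta^2+m^2-m-3N+7=2(\beta-1)(\beta-2)+(m-1)(m-3)\ge 0. \qedhere
\]
\end{proof}

\subsection{Nilpotency of conormal vectors}

Let $\fn_i$ consist of the elements of $\fh$ which send each member $V_j$ of $\mcf_i$ into $V_{j-1}$. The trace form is nondegenerate on $\fh$, and $\fn_i$ is the orthogonal space of $\fp_i$. Hence the annihilator of the image of $\rho$ is the {\it conormal space}
$$C_H(X)=\{\xi=(\xi_1,\xi_2,\xi_3)\in\fn_1\times\fn_2\times\fn_3\mid \xi_1+\xi_2+\xi_3=0\},$$
and
\begin{equation} \label{eqC}
\dim C_H(X)=\dim\fa-Q_H(X).
\end{equation}
We call $\xi$ {\it nilpotent} if every product $\xi_{i_1}\cdots\xi_{i_d}$ with $d\ge 1$ is nilpotent. Let $H_\xi$ be the group of elements of $H$ commuting with $\xi_1,\xi_2$ and $\xi_3$.

\begin{lemma} \label{scale}
Let $K$ be algebraically closed and $\xi\in C_H(X)$. If $\dim H_\xi\le Q_H(X)$, then $\xi$ is nilpotent.
\end{lemma}

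\begin{proof}
Let $A\subset H$ be the stabilizer of the three flags. The Cayley transform $a\mapsto(1+a)(1-a)^{-1}$ maps a dense open subset of $\fa$ injectively into $A$. So $\dim A\ge\dim\fa$. The group $A\times K^\times$ acts on $C_H(X)$ by $(g,t)\xi=t\,g\xi g^{-1}$.

Suppose that a product $w$ of $d\ge 1$ of the $\xi_i$ is not nilpotent. If $(g,t)$ fixes $\xi$, then $t^dw$ is conjugate to $w$, so $t^d$ is a ratio of two nonzero eigenvalues of $w$. This leaves finitely many values of $t$. For each of them, the possible $g$ lie in one coset of $H_\xi$. The orbit of $\xi$ therefore has dimension at least
$$\dim\fa+1-\dim H_\xi>\dim\fa-Q_H(X),$$
contrary to (\ref{eqC}).
\end{proof}

\begin{proposition} \label{nilp}
If $X$ is admissible, then every $\xi\in C_{\rm O}(X)$ is nilpotent.
\end{proposition}

\begin{proof}
Extending scalars, we may take $K$ algebraically closed. Choose $S$ maximal among the isotropic subspaces stable under all $\xi_i$. Then $S^\perp$ is stable too, and the action on $X/S^\perp$ is dual to the action on $S$. So it suffices to prove nilpotency on $S$ and on $S^\perp/S$.

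Consider a flag $0\subset V\subset V^\perp\subset X$. If $\dim V^\perp/V=1$, then every isotropic vector of $V^\perp$ lies in $V$, so $S\cap V^\perp=S\cap V$. If $\dim V\le 1$, then $S\cap V=0$ or $S\subset V^\perp$. Hence $S$ satisfies (a), (b) or (c) of Lemma \ref{ineqGL} when $X$ satisfies (A1), (A2) or (A3), respectively. Let $S'$ be a composition factor of $S$ under the operators $\xi_i$, with the induced flags. Then $\xi$ induces an element of $C_{\rm GL}(S')$. By Schur's lemma its centralizer has dimension $1\le\QG(S')$. Lemma \ref{scale} shows that $\xi$ is nilpotent on each $S'$, and hence on $S$.

The induced flags make $X'=S^\perp/S$ an orthogonal system, because
$$((V\cap S^\perp)+S)^\perp=(V^\perp+S)\cap S^\perp=(V^\perp\cap S^\perp)+S.$$
It is admissible, since parts do not increase and the middle parts remain odd. The triple $\xi$ induces an element $\xi'$ of $C_{\rm O}(X')$. By the choice of $S$, no nonzero isotropic subspace of $X'$ is stable under $\xi'$.

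Let $\eta$ be a skew-adjoint operator on $X'$ commuting with $\xi'$. An eigenspace of $\eta$ for a nonzero eigenvalue would be isotropic and stable, so $\eta$ is nilpotent. The space $\ker\eta\cap\im\eta$ is also isotropic and stable. Hence it is zero, and $\eta=0$. Thus the centralizer of $\xi'$ in ${\rm O}(X')$ has dimension $0$. By Lemmas \ref{ineqO} and \ref{scale}, $\xi'$ is nilpotent.
\end{proof}

\subsection{Finiteness over $\Omega$}

A derivation $\partial$ of a field $K$ acts on matrices entry by entry.

\begin{lemma} \label{der}
Let $\eta$ be an $N\times N$ matrix over $K$, and put $\tau(g)=\tr(\eta\,(\partial g)g^{-1})$ for $g\in{\rm GL}_N(K)$. If $g^{-1}\eta g$ and $h^{-1}\eta h$ are both strictly upper triangular, then $\tau(g)=\tau(h)$.
\end{lemma}

\begin{proof}
For an invertible upper triangular matrix $b$, we have
$$\tau(gb)=\tau(g)+\tr(g^{-1}\eta g\,(\partial b)b^{-1})=\tau(g),$$
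and the same holds for $h$. By the Bruhat decomposition, $hb'=gbw$ with $b,b'$ upper triangular and $w$ a permutation matrix. Since $\partial w=0$, we get $\tau(hb')=\tau(gb)$.
\end{proof}

We also use Levitzki's theorem (\cite[Section 2.1]{RR}): a multiplicative semigroup of nilpotent $N\times N$ matrices over a field $K$ is conjugate under ${\rm GL}_N(K)$ to a set of strictly upper triangular matrices.

\begin{proposition} \label{geom}
In the cases {\rm (I)--(IV)}, the group $G_0={\rm SO}_{2n+1}(\Omega)$ has finitely many orbits on $\mct(\Omega)$.
\end{proposition}

\begin{proof}
We show that every irreducible closed $G_0$-stable subvariety $\mcy$ of $\mct(\Omega)$ contains an open orbit. The irreducible components of the complement of that orbit are again stable, because $G_0$ is connected. So the proposition will follow by induction on $\dim\mcy$.

Let $K=\Omega(\mcy)$ be the function field. The generic point of $\mcy$ is an admissible system $X$ over $K$. By Witt's theorem, $\mcf_i=g_i\mcf_i^0$, where $g_i\in{\rm O}_{2n+1}(K)$ and the members of $\mcf_i^0$ are spanned by initial segments of $e_1,\ldots,e_{2n+1}$. The tangent space of $\mcy$ at $X$ is the space of $\Omega$-derivations of $K$, and its dimension over $K$ is $\dim\mcy$. As a tangent vector to $\mct$, a derivation $\partial$ is
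$$v_\partial=\bigl((\partial g_i)g_i^{-1}\bmod\fp_i\bigr)_{i=1,2,3}\in\bigoplus_i\fh/\fp_i.$$

Let $\xi\in C_{\rm O}(X)$. Each $g_i^{-1}\xi_ig_i$ is strictly upper triangular, since $\xi_i\in\fn_i$. By Proposition \ref{nilp} and Levitzki's theorem, there is also a single $h\in{\rm GL}_{2n+1}(K)$ such that all three $h^{-1}\xi_ih$ are strictly upper triangular. By Lemma \ref{der},
$$\langle\xi,v_\partial\rangle=\sum_i\tr(\xi_i\,(\partial g_i)g_i^{-1})=\tr\bigl((\xi_1+\xi_2+\xi_3)(\partial h)h^{-1}\bigr)=0.$$
As $C_{\rm O}(X)$ is the annihilator of $\im\rho$, every $v_\partial$ lies in $\im\rho$.

Thus $\rho$ has rank at least $\dim\mcy$ at the generic point, and hence at some $\Omega$-point $y$ of $\mcy$. At $y$ the image of $\rho$ is tangent to the smooth variety $G_0y$. So $\dim G_0y\ge\dim\mcy$, and this orbit is open in $\mcy$.
\end{proof}

\section{Finiteness over $\bbf$}

\subsection{Splitting of orthogonal systems}

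In this section all systems are over $\bbf$.

\begin{lemma} \label{split}
Every orthogonal system is isometric to an orthogonal sum
$$\bbh(Y)\perp Z_1\perp\cdots\perp Z_d$$
in which the $Z_j$ are indecomposable. Here $Y=0$ and $d=0$ are allowed.
\end{lemma}

\begin{proof}
Since $\bbh(Y)\perp\bbh(Y')=\bbh(Y\oplus Y')$, it suffices to treat a decomposable $X$ which is not an orthogonal sum of two nonzero systems. For a self-adjoint $h\in\End X$, the decomposition of systems $X=\ker h^N\oplus\im h^N$ is orthogonal. So every such $h$ is nilpotent or invertible.

Take an idempotent $e\ne 0,1$ in $\End X$, and put $u=1-e-e^*$ and $v=e-e^*$. Then
$$u^2e=e(e^*e),\qquad v^2=1-u^2.$$
The self-adjoint element $e^*e$ is not invertible, so it is nilpotent. Hence $u^{2N}e=e(e^*e)^N=0$. Thus the self-adjoint element $u$ is not invertible, and it is nilpotent too. It follows that the system $X$ is the direct sum of the generalized eigenspaces $X_+$ and $X_-$ of $v$ for $1$ and $-1$. Both are isotropic, since $v^*=-v$. The form identifies $X_-$ with $X_+^*$, and $V_j\cap X_-$ with the annihilator of $V_{\ell-j}\cap X_+$. So $X$ is isometric to $\bbh(X_+)$.
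\end{proof}

\begin{lemma} \label{even}
An orthogonal system $Z$ of dimension $N\ge 2$ which satisfies one of the conditions of Lemma \ref{ineqGL} is decomposable.
\end{lemma}

\begin{proof}
Otherwise $\End Z=\bbf$ by Proposition \ref{brick} in the appendix. Let $L_i$ be the largest isotropic member of $\mcf_i$, of dimension $(N-m_i)/2$. Each member of $\mcf_i$ lies in $L_i$ or contains $L_i^\perp$. So a nonzero vector $z$ orthogonal to $L_1+L_2+L_3$ would give an endomorphism $x\mapsto(x,z)z$ of rank one, which is not a scalar. Hence $L_1+L_2+L_3=Z$, and therefore $m_1+m_2+m_3\le N$.

Now (\ref{eqO}) gives $4\QO(Z)\ge 2\QG(Z)>0$. So $\rho$ has a nonzero kernel for $H={\rm O}(Z)$. In other words, $Z$ has a nonzero skew-adjoint endomorphism. This is not a scalar either, a contradiction.
\end{proof}

\begin{lemma} \label{scalar}
Let $Z$ be indecomposable, with $\dim V_j/V_{j-1}=1$ in one of its flags. Let $B,B'$ be forms on $Z$, and let $c\in\bbf^\times$ be the scalar by which the element $h$ in {\rm (\ref{eqh})} acts on $V_j/V_{j-1}$. Then $(Z,B')$ is isometric to $(Z,c'B)$ for every $c'\in c(\bbf^\times)^2$.
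\end{lemma}

\begin{proof}
The endomorphism $h-c$ is not invertible, so it is nilpotent. Apply Lemma \ref{root} to $c'B$ and $B'$.
\end{proof}

\subsection{Sufficiency in Theorem \ref{th1.2}}

Assume (C) and one of (I)--(IV). Let $X$ and $X'$ be $\bbf$-points of $\mct$ in the same orbit over $\Omega$. Then the determinant does not vanish identically on $\Hom(X,X')\otimes\Omega$. Since $\bbf$ is infinite, it does not vanish identically on $\Hom(X,X')$, and so $X\cong X'$. By Proposition \ref{geom}, the $\bbf$-points of $\mct$ thus fall into finitely many isomorphism classes.

Decompose each point $X$ as in Lemma \ref{split}. By the Krull--Schmidt theorem, only finitely many systems $Y$ and $Z_j$ occur up to isomorphism, and $Y$ determines $\bbh(Y)$ up to isometry. It remains to show that the forms which occur on a given $Z=Z_j$ fall into finitely many isometry classes.

\subsubsection{Case of a factor $M_{(n)}$}

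After reordering the factors, $X$ satisfies (A1), or (A2), or (A3) with $m_2=1$. Let $L$ be the $n$-dimensional isotropic subspace in a fixed factor $M_{(n)}$.

Suppose that $\dim Z$ is even. Then its middle parts are even, so a middle part equal to $1$ in $X$ is $0$ in $Z$. Hence $Z$ satisfies (a), (b) or (d) of Lemma \ref{ineqGL}, respectively. This contradicts Lemma \ref{even}.

So $\dim Z$ is odd, and $(L^\perp\cap Z)/(L\cap Z)$ is the whole line $L^\perp/L$. The form induced on this line takes the value $1$, because $L$ is $G$-conjugate to $\bbf e_1\oplus\cdots\oplus\bbf e_n$ and $(e_{n+1},e_{n+1})=1$. Let $B$ and $B'$ be two forms which occur on $Z$. On this line they differ by the scalar $c$ of Lemma \ref{scalar}, and both take the value $1$. Hence $c$ is a square, and $(Z,B)$ and $(Z,B')$ are isometric.

\subsubsection{Case of no factor $M_{(n)}$}

Now we are in case (II) with $\max(\alpha_1,\beta_1,\gamma_1)<n$. So $\bbf^\times/(\bbf^\times)^2$ is finite by (C). Since $\mct_{{\bf a},{\bf b},(1^n)}$ also belongs to (II) and maps onto $\mct$, we may take ${\bf c}=(1^n)$ from the start. Then all parts of the third flag of $X$ are $1$, and hence the third flag of $Z$ has a part equal to $1$. By Lemma \ref{scalar}, the forms on $Z$ fall into at most $|\bbf^\times/(\bbf^\times)^2|$ isometry classes.

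This completes the proof of Theorem \ref{th1.2}. \hfill$\square$

\section{Appendix}

We recall two basic facts on representations of a quiver over any field (\cite[\S 1]{CB1}). First, $\Ext^2$ vanishes. Second, a representation $Z$ with dimension vector $(d_v)$ satisfies
\begin{equation} \label{euler}
\dim\End Z-\dim\Ext^1(Z,Z)=\sum_v d_v^2-\sum_{v\to w}d_vd_w.
\end{equation}
For a system, the right side is $\QG(Z)$. Indeed, the central vertex contributes $N^2$, and the $i$-th arm contributes $-\sum_j\dim V_j\cdot\dim(V_{j+1}/V_j)=-\dim\fh/\fp_i$.

The following proof is Ringel's argument on bricks (\cite{R}, \cite[\S 2]{CB1}).

\begin{proposition} \label{brick}
Let $Z$ be an indecomposable system over $\bbf$ such that $\QG$ is positive on all nonzero subspaces of $Z$ with the induced flags. Then $\End Z=\bbf$ and $\Ext^1(Z,Z)=0$.
\end{proposition}

\begin{proof}
We use induction on $\dim Z$. Kernels and images are taken as quiver representations.

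Suppose that $Z$ has a nonzero endomorphism $\theta$ which is not invertible. Choose one whose image $I$ has the least total dimension. As $\theta$ is nilpotent, minimality gives $\theta^2=0$, that is, $I\subset\ker\theta$. Choose a projection $\pi:\ker\theta\to W$ onto an indecomposable summand with $\pi(I)\ne 0$. The endomorphism $\pi\theta$ of $Z$ has image $\pi(I)$, so $\pi$ embeds $I$ in $W$ by minimality.

The flags of $W$ are induced from $Z$, so $\Ext^1(W,W)=0$ by induction. Since $\Ext^2$ vanishes, $\Ext^1(I,W)$ is a quotient of this space and is zero. The exact sequence
$$0\longrightarrow\ker\theta\longrightarrow Z\longrightarrow I\longrightarrow 0$$
now shows that $\pi$ extends to a morphism $Z\to W$. Then $W$ is a proper nonzero summand of $Z$, a contradiction.

Hence $D=\End Z$ is a division algebra. Put $\delta=\dim_\bbf D$. The members of the flags are vector spaces over $D$, so $\delta$ divides every $d_v$. By (\ref{euler}), $\delta^2$ divides $\QG(Z)$, and
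$$0<\QG(Z)=\delta-\dim\Ext^1(Z,Z)\le\delta.$$
This forces $\delta=1$ and $\Ext^1(Z,Z)=0$.
\end{proof}

\end{document}
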